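\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\proba}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Len}{\mathcal{L}}
\newcommand{\Edges}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Long paths in critical digraphs by unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Blanc-Renaudie's theorem that the
diameter and the longest self-avoiding oriented path of the critical random
digraph $\vec G(n,p)$ are $O_{\proba}(n^{1/3})$. The proof unfolds the digraph
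into independent trees and applies Markov's inequality once. It also improves
the known tail bound on the rescaled diameter from $e^{-cx\log x}$ to
$e^{-cx^{3/2}}$.
\end{abstract}

\section{Introduction}

Distances in a critical Erd\H{o}s--R\'enyi graph are well understood. In
particular, Nachmias and Peres \cite{NP} showed, by comparing a breadth-first
search with a branching process, that the largest diameter of a component is of
order $n^{1/3}$. Long oriented paths are harder to see in this way, because
they may use the edges that the search discards.

Let $n\geq 2$, and let $\Edges$ be the set of ordered pairs of distinct
elements of $\{1,\dots,n\}$. The random digraph $\vec G(n,p)$ keeps each edge of
$\Edges$ with probability $p$, independently of the others. Its phase transition
was found by Karp \cite{Karp} and {\L}uczak \cite{Luczak}, and its critical
window $p=1/n+O(n^{-4/3})$ by {\L}uczak and Seierstad \cite{LS}. In this window,
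Coulson \cite{Coulson} gave tail bounds for the size of the largest strongly
connected component, and Goldschmidt and Stephenson \cite{GS} found the scaling
limit of these components. Paths in the whole digraph were then bounded by
Blanc-Renaudie \cite{BR}, whose results we reprove here.

A \emph{walk} of length $k$ is a sequence $(w_0,\dots,w_k)$ whose steps
$(w_{j-1},w_j)$ belong to $\Edges$. As in \cite{BR}, it is a \emph{saop}
(self-avoiding oriented path) if its steps are distinct edges of $\vec G(n,p)$.
Vertices may repeat. We write $\Len$ for the maximal length of a saop. The
diameter $\diam(\vec G(n,p))$ is the largest oriented distance from $u$ to $v$,
over the pairs such that $v$ can be reached from $u$. It is at most
$\min(\Len,n)$. The notation $X_n=O_{\proba}(n^{1/3})$ means that
$(X_n/n^{1/3})_n$ is tight.

Throughout, we fix $\lambda\geq 0$ and assume only that
\[ 0<p\leq 1/n+\lambda n^{-4/3}, \]
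which covers the whole critical window.

\begin{theorem}\label{thm:diam}
We have $\diam(\vec G(n,p))=O_{\proba}(n^{1/3})$.
\end{theorem}

\begin{theorem}\label{thm:long}
We have $\Len=O_{\proba}(n^{1/3})$.
\end{theorem}

\begin{theorem}\label{thm:tail}
There are $c,C>0$, depending only on $\lambda$, such that for all $n\geq2$ and
$x\geq C$:
\begin{enumerate}
\item[(a)] $\proba(\Len>xn^{1/3})\leq e^{-cx\log x}$;
\item[(b)] $\proba(\Len>xn^{1/3})\leq e^{-cx^{3/2}}$ if $x\leq n^{2/3}$;
\item[(c)] $\proba(\diam(\vec G(n,p))>xn^{1/3})\leq e^{-cx^{3/2}}$.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:diam}, \ref{thm:long} and \ref{thm:tail}(a) are Theorems 1, 2
and 4 of \cite{BR}. Parts (b) and (c) reach the exponent $3/2$ of the undirected
bound \cite[Proposition 1.4]{NP}, and confirm the remark in \cite{BR} that (a)
should not be optimal.

The proof in \cite{BR} combines a depth-first decomposition, estimates on
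critical Erd\H{o}s--R\'enyi components, covering numbers of uniform trees, a
chaining argument and the BK inequality. We keep from it one idea, which is to
count the edges lying deep inside a long path \cite[Section 2.1]{BR}. All the
tools just listed are replaced by one observation: long saops become more likely
if an edge is resampled for every route by which it can be reached. After this
resampling the digraph has become a tree. The principle that independent copies
help is classical (see Section \ref{sec:unfold}). We prove the case we need, so
no outside result is used.

\paragraph{Plan of the paper}
Section \ref{sec:reduction} states a comparison with a branching process and
deduces the three theorems from it. Section \ref{sec:unfold} proves the
comparison.

\section{Reduction to a branching process}\label{sec:reduction}

\subsection{The comparison, and why it gives the theorems}

Take the rooted tree in which each vertex has $n-1$ children, and open its edges
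independently with probability $p$. Let $\theta_k$ be the probability that an
open path joins the root to generation $k$.

Given $k\geq 1$, call a set $\{e_1,\dots,e_m\}$ of $m$ edges of $\Edges$
\emph{$k$-central} if $\vec G(n,p)$ contains $m$ edge-disjoint saops of length
$2k+1$ whose middle edges are $e_1,\dots,e_m$.

\begin{proposition}\label{prop:compare}
For all $k,m\geq1$, any given set of $m$ edges is $k$-central with probability
at most $(p\theta_k^2)^m$.
\end{proposition}

\begin{lemma}\label{lem:survival}
For $1\leq k\leq n^{1/3}$, we have $\theta_k\leq 4e^{\lambda}/k$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:diam} and \ref{thm:long}]
Fix integers $m\geq 1$ and $1\leq k\leq n^{1/3}$, and let $Z$ be the number of
$k$-central sets of size $m$. Since $np\leq 1+\lambda\leq e^\lambda$ and
$m!\geq(m/e)^m$, the two statements above give
\[ \E[Z]\leq \frac{n^{2m}}{m!}\,(p\theta_k^2)^m\leq
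\Big(\frac{An}{mk^2}\Big)^m, \qquad\text{where } A:=16e^{3\lambda+1}. \]
If $\Len\geq 3km$, cut a saop of length $3km$ into $m$ blocks of $3k$
consecutive edges. Picking one edge in the middle third of each block produces a
$k$-central set, and different picks produce different sets. So $Z\geq k^m$, and
Markov's inequality yields
\begin{equation}\label{eq:main}
\proba(\Len\geq 3km)\leq \Big(\frac{An}{mk^3}\Big)^m.
\end{equation}
With $k=\lfloor n^{1/3}\rfloor\geq n^{1/3}/2$, we obtain
\begin{equation}\label{eq:tight}
\proba(\Len\geq 3mn^{1/3})\leq (8A/m)^m,
\end{equation}
which tends to $0$ as $m\to\infty$, uniformly in $n$. This proves Theorem
\ref{thm:long}, and hence Theorem \ref{thm:diam}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
For (a), take $m=\lfloor x/3\rfloor$ in \eqref{eq:tight}. For (b), let
$a=\sqrt{48eA}$, suppose that $a^2\leq x\leq n^{2/3}$, and take
\[ k=\lfloor an^{1/3}x^{-1/2}\rfloor,\qquad m=\lfloor x^{3/2}/(3a)\rfloor. \]
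Then $k\leq n^{1/3}$ and $3km\leq xn^{1/3}$. Both numbers being rounded are at
least $1$, so rounding at most halves them, and $mk^3\geq a^2n/48=eAn$. Thus
\eqref{eq:main} gives
$\proba(\Len>xn^{1/3})\leq e^{-m}\leq e^{-x^{3/2}/(6a)}$. Finally, (c) follows
from (b) because $\diam(\vec G(n,p))\leq\min(\Len,n)$.
\end{proof}

\subsection{The survival probability}

Lemma \ref{lem:survival} is a form of Kolmogorov's classical estimate for
critical branching processes.

\begin{proof}[Proof of Lemma \ref{lem:survival}]
We have $\theta_0=1$ and $\theta_{k+1}=1-(1-p\theta_k)^{n-1}$. Put
$s=np\theta_k$. If $s\leq2$, Bernoulli's inequality gives
$(1-s/n)^{n/2}\geq 1-s/2\geq0$, and so
\[ \theta_{k+1}\leq 1-(1-s/n)^n\leq s(1-s/4)\leq \frac{s}{1+s/4}. \]
Hence $1/\theta_{k+1}\geq 1/s+1/4$. This also holds if $s>2$, since
$\theta_{k+1}\leq1$. Multiplying by $d^{k+1}$, where
$d:=1+\lambda n^{-1/3}\geq\max(1,np)$, we get
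\[ d^{k+1}/\theta_{k+1}\geq d^k/\theta_k+1/4. \]
So $d^k/\theta_k\geq k/4$ for all $k$, and $d^k\leq e^\lambda$ when
$k\leq n^{1/3}$.
\end{proof}

\section{Proof of Proposition \ref{prop:compare}}\label{sec:unfold}

The next lemma is a case of the comparison principle in McDiarmid's clutter
percolation \cite{McD}. The same edge splitting gives the usual proof of the BK
inequality \cite{BK}, and is called dissociation in \cite{GatSuc}. We think of
$F$ as a set of copies of edges, with $f$ a copy of $\pi(f)$.

\begin{lemma}\label{lem:split}
Let $F$ be a finite set, let $\pi:F\to\Edges$, and let $\W$ be a family of
subsets of $F$, on each of which $\pi$ is injective. Let $(X_e)_{e\in\Edges}$
and $(Y_f)_{f\in F}$ be independent Bernoulli variables of parameter $p$. Then
\[ \proba(\exists W\in\W,\ \forall f\in W,\ X_{\pi(f)}=1)\leq
\proba(\exists W\in\W,\ \forall f\in W,\ Y_f=1). \]
\end{lemma}

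\begin{proof}
Start by declaring $f$ open when $X_{\pi(f)}=1$. Then, for each $e\in\Edges$ in
turn, switch the copies $f\in\pi^{-1}(e)$ to the rule that $f$ is open when
$Y_f=1$. It is enough to check that no switch lowers the probability that some
$W\in\W$ is entirely open.

Consider the switch at $e$, and condition on all variables except $X_e$ and
$(Y_f)_{f\in\pi^{-1}(e)}$. Call $W\in\W$ a \emph{candidate} if all its elements
outside $\pi^{-1}(e)$ are open. If there is no candidate, or if some candidate
contains no copy of $e$, the switch does not affect the event. Otherwise, before
the switch the event is $\{X_e=1\}$, of probability $p$. Fix a candidate. By
injectivity it contains exactly one copy $f$ of $e$. So after the switch the
event contains $\{Y_f=1\}$, and has probability at least $p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Let $e_i=(u_i,v_i)$, $1\leq i\leq m$, be the given edges. We unfold the complete
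digraph around each of them. The vertices of the tree $T_i^+$ are the walks of
length at most $k$ that start at $v_i$. Each walk is joined to its one-step
extensions, by an edge labelled with the added step. Define $T_i^-$ in the same
way from the walks that end at $u_i$, extended backwards. Both are $(n-1)$-ary
trees of height $k$. Join their roots by an edge labelled $e_i$, and call the
result $T_i$.

A \emph{crossing} of $T_i$ is a path from generation $k$ of $T_i^-$ to
generation $k$ of $T_i^+$. Reading the labels identifies the crossings with the
walks of length $2k+1$ whose middle step is $e_i$.

Let $F$ be the disjoint union of the edge sets of $T_1,\dots,T_m$, and let
$\pi(f)$ be the label of $f$. Let $\W$ consist of the unions of one crossing from
each $T_i$ in which no label is repeated. Apply Lemma \ref{lem:split}, with
$X_e$ the indicator that $e$ is in $\vec G(n,p)$. The left side is exactly the
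probability that $\{e_1,\dots,e_m\}$ is $k$-central. The right side is at most
the probability that every $T_i$ has a crossing on which $Y=1$. By independence,
this last probability is $(\theta_k\cdot p\cdot\theta_k)^m$.
\end{proof}

\begin{remark}
A reader who prefers to quote correlation inequalities can replace this section
by the following. Let $q_k$ be the probability that a saop of length $k$ starts
at a given vertex $v$. For each $w\neq v$, the event that a saop of length $k+1$
starts with $(v,w)$ is increasing and has probability at most $pq_k$. Harris's
inequality \cite{Harris} (decreasing events are positively correlated) gives
$1-q_{k+1}\geq(1-pq_k)^{n-1}$, so $q_k\leq\theta_k$ by induction. The same holds
for saops ending at $v$. Proposition \ref{prop:compare} then follows from the BK
inequality \cite{BK} (the probability that increasing events occur disjointly is
at most the product of their probabilities).
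\end{remark}

\end{document}
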